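\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\large\bf Continuity and Jumps of the $n$-th Eigenvalue of Self-adjoint\\[0.1in]
Discrete Sturm-Liouville Problems: a Proof by Inertia}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Zhu and Shi determined where the $n$-th eigenvalue of a self-adjoint
discrete Sturm-Liouville problem depends continuously on the problem, and found its limits
at the remaining points. A short proof of their theorem is given here. The problem is written
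as a bordered Hermitian matrix. Sylvester's law of inertia then shows that, after an explicit
shift of the index, every eigenvalue is a continuous function with values in
$[-\infty,+\infty]$. All the asymptotic formulas are instances of this fact. The proof also
corrects one clause of the theorem: a single eigenvalue function can remain continuous at a
singular problem that has a double eigenvalue.

\medskip
2020 {\it Mathematics Subject Classification}: 39A12; 34B24; 15A22.

\sect{1. Introduction}

Let $N\ge2$ be an integer. By a self-adjoint discrete Sturm-Liouville problem (SLP) we mean
the equation
$$-\nabla(f_n\Delta y_n)+q_ny_n=\lambda w_ny_n,\qquad 1\le n\le N,\eqno(1.1)$$
for $y=(y_0,\dots,y_{N+1})$, together with the boundary condition (BC)
$$A\begin{pmatrix}y_0\\ f_0\Delta y_0\end{pmatrix}
+B\begin{pmatrix}y_N\\ f_N\Delta y_N\end{pmatrix}=0.\eqno(1.2)$$
Here $\Delta y_n=y_{n+1}-y_n$ and $\nabla y_n=y_n-y_{n-1}$. The coefficients are real,
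$f_0,\dots,f_N$ are non-zero, and $w_1,\dots,w_N$ are positive. The complex $2\times2$
matrices $A$ and $B$ satisfy
$$\operatorname{rank}(A,B)=2,\qquad
A\begin{pmatrix}0&1\\-1&0\end{pmatrix}A^*=B\begin{pmatrix}0&1\\-1&0\end{pmatrix}B^*.\eqno(1.3)$$

For a Hermitian matrix $H$, we write $n_+(H)$, $n_0(H)$ and $n_-(H)$ for the numbers of its
positive, zero and negative eigenvalues. An eigenvalue of an SLP is counted as often as the
dimension of its eigenspace (see also Remark 2.1). An SLP has $m\le N$ eigenvalues, all real,
as will be proved again below. We list them as $\lambda_0\le\dots\le\lambda_{m-1}$ and put
$$\lambda_n:=-\infty\quad(n<0),\qquad\lambda_n:=+\infty\quad(n\ge m).\eqno(1.4)$$
Limits and continuity are understood in $[-\infty,+\infty]$.

For differential equations, Everitt, M\"oller and Zettl [3] found that $\lambda_n$ can jump as
the BC varies, and Kong, Wu and Zettl [10] described all the jumps. Hu, Liu, Wu and Zhu treated
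systems. They expressed the jump of the index by the change of inertia of a Hermitian matrix
[7], and then by a Maslov index [8]. Berkolaiko, Cox, Latushkin and Sukhtaiev [2] compared the
eigenvalue counting functions of self-adjoint extensions by means of the Duistermaat index.

In the discrete case the number $m$ itself varies; it was computed by Shi and Chen [14].
Continuous eigenvalue branches were studied by Zhu, Sun, Shi and Wu [16]. On this basis, Zhu and
Shi [15, Theorems 5.1--5.5] described the continuity of $\lambda_n$ in the whole space of SLPs,
and its limits at every problem with $m<N$. This is the theorem proved here. Ren and Zhu [13]
extended the method of [15] to vector equations, and used a Hermitian matrix to separate the
regions in which $\lambda_n$ behaves differently. Both [15] and [13] first find the limits along
special paths, using the monotonicity of eigenvalue branches. They then pass to whole regions by
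perturbation theory and the local topology of those regions.

A small example suggests a more direct route.

\head{Example 1.1.} Take $N=2$, $f_n=w_n=1$, $q_n=0$, and the BC $y_0+(1+\delta)\Delta y_0=0$,
$y_2=0$. For $\delta\ne0$ the only eigenvalue is $1-1/\delta$, and for $\delta=0$ there is none.
So $\lambda_0$ jumps from $+\infty$ to $-\infty$ at $\delta=0$. Now let $\kappa=1$ for
$\delta>0$ and $\kappa=0$ for $\delta\le0$. Under the convention (1.4), $\lambda_{n+\kappa}$ is
continuous in $\delta\in\mathbb R$ for every integer $n$.

\medskip
We show that this always happens, with $\kappa=n_+(D)$ for an explicit matrix $D$ of order one
or two. The reason is that, for real $t$, the number $\lambda_{n+\kappa}-t$ has the same sign as
the $n$-th eigenvalue of a Hermitian matrix $M(t)$ that depends continuously on the problem.
The resulting proof is simpler than those in [13, 15] in three respects. {\bf First}, it needs no
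eigenvalue branches, derivative formulas, monotonicity or connectedness. {\bf Second}, it treats
all singular problems and all directions of approach at once. {\bf Third}, it uses no earlier
result on SLPs. The reality and the number of the eigenvalues come out of the same computation.

Several ingredients are borrowed. The coordinates for the BCs are those of [15, 16]. The
description of jumps by inertia is due to [7, 13], and the first half of (1.4) appears in [8].
Counting eigenvalues by Sylvester's law is classical; see [12]. The elimination in Lemma 2.3 is
the one behind the inertia formulas of Haynsworth [5], Han and Fujiwara [4], Jongen et al.\ [9]
and Maddocks [11]; see also [1, Appendix A]. Our contribution is to apply it to $M(t)$ and so
reduce the theorem to the sign identity (2.4).

Section 2 constructs $M(t)$ and proves this identity. Section 3 proves the theorem in the whole
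space of SLPs. Section 4 deduces monotonicity and the results for a fixed equation or a fixed BC.

\head{Remark 1.1.} We refer to the arXiv version of [15]. It asserts that $\lambda_n$ is
discontinuous at every problem with $m<N$, for $0\le n\le N-1$. This is true for $\lambda_0$ and
$\lambda_{N-1}$, and hence for the family $(\lambda_0,\dots,\lambda_{N-1})$. For an individual
intermediate $n$ it can fail (Example 3.1), and Theorem 3.2(iii) gives the exact exceptions.
All other assertions of [15, Theorems 5.1--5.5] are proved as they stand.

\sect{2. Preliminaries}

This section has three parts. We set up coordinates, rewrite the SLP as a Hermitian matrix, and
compute the inertia of that matrix. Two standard facts on Hermitian matrices are used
[6, Chapter 4].
\begin{itemize}
\item {\it Sylvester's law.} If $S$ is invertible, then $H$ and $S^*HS$ have the same $n_+$,
$n_0$ and $n_-$.
\item {\it Weyl's theorem.} The eigenvalues of $H$, in non-decreasing order, are continuous
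functions of $H$. They do not decrease when a positive semi-definite matrix is added to $H$.
\end{itemize}

\sect{2.1. Coordinates in the space of SLPs}

Equations are topologized by $(1/f,q,w)\in\mathbb R^{3N+1}$. A BC is the class $[A\,|\,B]$ of
$(A,B)$ under left multiplication by invertible matrices, and BCs carry the quotient topology.
The product of these two spaces is the space $\cX$ of SLPs; its points are denoted by $p$.

For $i\in\{1,2\}$ and $j\in\{3,4\}$, let $\cO_{i,j}$ be the open set of BCs for which columns $i$
and $j$ of $(A,B)$ are linearly independent. Let $\cX_{i,j}$ be the set of SLPs with BC in
$\cO_{i,j}$. The next lemma is known [16], and we include its proof.

\head{Lemma 2.1.} {\it The four sets $\cX_{i,j}$ cover $\cX$. The set $\cO_{i,j}$ is
parametrized homeomorphically by $a,b\in\mathbb R$ and $z\in\mathbb C$ through}
$$A=\underset{i=1}{\begin{pmatrix}1&a\\0&z\end{pmatrix}}\ \text{or}\
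\underset{i=2}{\begin{pmatrix}a&-1\\z&0\end{pmatrix}},\qquad
B=\underset{j=3}{\begin{pmatrix}0&\bar z\\-1&b\end{pmatrix}}\ \text{or}\
\underset{j=4}{\begin{pmatrix}\bar z&0\\b&1\end{pmatrix}}.$$

\head{Proof.} If one of $A$, $B$ were zero, the other would be invertible, contrary to the
identity in (1.3). So each has a non-zero column. If the BC lay in no $\cO_{i,j}$, all four
columns would therefore lie on one line, contrary to the rank condition.

In $\cO_{i,j}$ exactly one representative has the displayed columns $i$ and $j$, and it depends
continuously on the BC. Let $u$ and $u'$ be its other two columns, and let
$\epsilon_1,\epsilon_2$ be the standard basis of $\mathbb C^2$. In all four cases the identity
in (1.3) reads $\epsilon_1u^*-u\epsilon_1^*=u'\epsilon_2^*-\epsilon_2u'^*$. This says exactly
that the matrix $(u,u')$ is Hermitian. $\Box$

\medskip
On $\cX_{i,j}$ define
$$\delta:=\begin{cases}a-1/f_0,&i=1,\\ a+f_0,&i=2,\end{cases}\qquad
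D:=\begin{pmatrix}\delta&\bar z\\ z&b\end{pmatrix}\ \ (j=3),\qquad
D:=(\delta)\ \ (j=4).\eqno(2.1)$$
Let $d$ be the order of $D$, and put
$$\kappa=\kappa(p):=n_+(D),\qquad k=k(p):=n_0(D).$$

\sect{2.2. Matrix form of the problem}

Put $W:=\operatorname{diag}(w_1,\dots,w_N)$, and let $e_1,\dots,e_N$ be the standard basis of
$\mathbb C^N$.

\head{Lemma 2.2.} {\it There are an $N\times N$ Hermitian matrix $T$ and an $N\times d$ matrix
$E$ of rank $d$, both continuous in $p\in\cX_{i,j}$, such that for every $\lambda\in\mathbb C$
the solution space of {\rm(1.1)--(1.2)} is isomorphic to the kernel of}
$$M(\lambda):=\begin{pmatrix}T-\lambda W&E\\ E^*&D\end{pmatrix}.$$

\head{Proof.} Put $x:=(y_1,\dots,y_N)^\top$, $r:=f_N\Delta y_N$, and
$$(s,g,h):=(f_0\Delta y_0,\,1,\,0)\ \ \text{if } i=1,\qquad
(s,g,h):=(y_0,\,-f_0,\,f_0)\ \ \text{if } i=2.$$
The map $y\mapsto(x,s,r)$ is a linear bijection, and in both cases
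$$f_0\Delta y_0=hx_1+gs,\qquad
A\begin{pmatrix}y_0\\ f_0\Delta y_0\end{pmatrix}=\begin{pmatrix}gx_1+\delta s\\ zs\end{pmatrix}.$$
Let $J$ be the real symmetric matrix with
$$x^*Jx=h|x_1|^2+\sum_{n=1}^{N-1}f_n|x_{n+1}-x_n|^2+\sum_{n=1}^Nq_n|x_n|^2.$$
Then (1.1) reads $(J-\lambda W)x+gs\,e_1-r\,e_N=0$.

If $j=3$, the BC is $gx_1+\delta s+\bar zr=0$, $-x_N+zs+br=0$. So the problem is
$M(\lambda)\binom xv=0$ with
$$v=(s,r)^\top,\qquad T=J,\qquad E=(ge_1,\,-e_N).$$
If $j=4$, the BC is $gx_1+\bar zx_N+\delta s=0$, $r=-zs-bx_N$. Substituting for $r$ gives
$M(\lambda)\binom xv=0$ with
$$v=s,\qquad T=J+be_Ne_N^*,\qquad E=ge_1+ze_N.$$
Since $g\ne0$ and $N\ge2$, the matrix $E$ has rank $d$. $\Box$

\sect{2.3. The sign identity}

\head{Lemma 2.3.} {\it A problem $p\in\cX_{i,j}$ has exactly $m=N-k$ eigenvalues, all real. For
real $t$, the matrix $M(t)$ is congruent to}
$$(-I_{d-\kappa})\oplus\operatorname{diag}(\lambda_0-t,\dots,\lambda_{m-1}-t)
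\oplus I_{\kappa+k}.\eqno(2.2)$$

\head{Proof.} We first apply three congruences that do not depend on $\lambda$; empty blocks are
to be omitted. Change the basis of $\mathbb C^d$ so that $D=D_1\oplus0_k$ with $D_1$ invertible,
and split $E=(E_1,E_0)$ accordingly. Since $E_0$ has rank $k$, we can change the basis of
$\mathbb C^N$ so that $E_0=\binom{I_k}{0}$; the new $W$ is still positive definite. Then use
$D_1$ to clear $E_1$ and $E_1^*$, which replaces $T$ by $T-E_1D_1^{-1}E_1^*$. Now $M(\lambda)$
has become the direct sum of $D_1$ and
$$\begin{pmatrix}X&Y&I_k\\ Z&K-\lambda V&0\\ I_k&0&0\end{pmatrix}.$$
Here $X$, $Y$, $Z$ depend on $\lambda$, the matrix $K$ is Hermitian, and $V$ is positive
definite, being a principal block of $W$.

Subtract $X/2$ and $Z$ times the third block row from the first and second block rows,
respectively. Then subtract the third block column times $X/2$ and $Y$ from the first and second
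block columns. This removes $X$, $Y$, $Z$ and changes nothing else. For real $\lambda$ it is a
congruence, because then $X=X^*$ and $Z=Y^*$. A last congruence by $V^{-1/2}$ and a reordering
give
$$(H-\lambda I_{N-k})\oplus D_1\oplus\begin{pmatrix}0&I_k\\ I_k&0\end{pmatrix},
\qquad H:=V^{-1/2}KV^{-1/2}.\eqno(2.3)$$

Every step preserves the dimension of the kernel, for every $\lambda\in\mathbb C$. By Lemma 2.2,
the eigenvalues of $p$ are therefore those of the Hermitian matrix $H$, with the same
multiplicities. The last two summands in (2.3) together have $n_-(D)+k=d-\kappa$ negative and
$\kappa+k$ positive eigenvalues. This gives (2.2). $\Box$

\medskip
For real $t$, number the $N+d$ eigenvalues of $M(t)$ as
$\mu_{-d}(p,t)\le\dots\le\mu_{N-1}(p,t)$, and number the diagonal entries of (2.2) from $-d$ to
$N-1$ as well. The signs of these entries are non-decreasing, and $\lambda_l-t$ stands in
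position $l-\kappa$. Hence Sylvester's law and (1.4) give
$$\sgn\big(\lambda_{n+\kappa(p)}(p)-t\big)=\sgn\mu_n(p,t),\qquad -d\le n\le N-1.\eqno(2.4)$$

\sect{3. Continuity and jumps of the $n$-th eigenvalue in the space of SLPs}

In this section we prove that the shifted eigenvalues are continuous, and read off the theorem
of Zhu and Shi.

\head{Theorem 3.1.} {\it For every integer $n$, the function
$\Lambda_n(p):=\lambda_{n+\kappa(p)}(p)$ is continuous from $\cX_{i,j}$ to $[-\infty,+\infty]$.}

\head{Proof.} For $n<-d$ it is identically $-\infty$, and for $n\ge N$ it is identically
$+\infty$. For the other $n$ and any real $t$, (2.4) gives
$$\{p:\Lambda_n(p)<t\}=\{p:\mu_n(p,t)<0\},\qquad\{p:\Lambda_n(p)>t\}=\{p:\mu_n(p,t)>0\}.$$
These sets are open by Weyl's theorem, since $M(t)$ is continuous in $p$. $\Box$

\medskip
The regions of [15, Section 5] are defined there by the signs of $\delta$, $b$ and
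$\delta b-|z|^2$. They are exactly the subsets of $\cX_{i,j}$ on which the eigenvalues of $D$
have given signs:
$$\begin{array}{c|ccc|cccccc}
&\multicolumn{3}{c|}{j=4}&\multicolumn{6}{c}{j=3}\\
\text{set}&\cP_{i,4}^-&\cP_{i,4}&\cP_{i,4}^+&\cP_{i,3l}^+&\cP_{i,3l}&\cP_5&\cP_{i,3}^-
&\cP_{i,3r}&\cP_{i,3r}^+\\[2pt]\hline
\text{signs}&-&0&+&(-,-)&(-,0)&(0,0)&(-,+)&(0,+)&(+,+)\\
\kappa&0&0&1&0&0&0&1&1&2
\end{array}\eqno(3.1)$$
For either $i$, the set $\cP_5$ consists of the problems whose BC is $y_1=y_N=0$. Let $\cP$ be
the union of $\cP_5$ and all the sets $\cP_{i,4}$, $\cP_{i,3l}$, $\cP_{i,3r}$. Thus $\cP$ is the
set where $D$ is singular.

\head{Theorem 3.2} (Zhu and Shi [15, Theorems 5.1--5.5], with (iii) corrected).
{\it
\begin{itemize}
\item[\rm(i)] A problem has $N$ eigenvalues if it lies outside $\cP$, has $N-1$ if it lies in
$\cP\setminus\cP_5$, and has $N-2$ if it lies in $\cP_5$.
\item[\rm(ii)] Let $i\in\{1,2\}$. Let $p_0$ belong to a set in the first column of the table
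$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
p_0\in&\sigma=0&\sigma=1&\sigma=2\\\hline
\cP_{i,4}&\cP_{i,4}^-\cup\cP_{i,4}&\cP_{i,4}^+&\\
\cP_{i,3r}&\cP_{i,3}^-\cup\cP_{i,3r}&\cP_{i,3r}^+&\\
\cP_{i,3l}&\cP_{i,3l}^+\cup\cP_{i,3l}&\cP_{i,3}^-&\\
\cP_5&\cP_{i,3l}^+\cup\cP_{i,3l}\cup\cP_5&\cP_{i,3}^-\cup\cP_{i,3r}&\cP_{i,3r}^+
\end{array}$$
and let $\cS$ be the entry of the same row in column $\sigma$. Then, for every $n$, the
restriction of $\lambda_n$ to $\cS$ is continuous, and
$$\lim_{\cS\ni p\to p_0}\lambda_n(p)=\lambda_{n-\sigma}(p_0).\eqno(3.2)$$
In particular, if $p_0$ has $m$ eigenvalues, the limit is $-\infty$ for $n<\sigma$ and $+\infty$
for $n\ge m+\sigma$.
\item[\rm(iii)] Let $0\le n\le N-1$. Then $\lambda_n$ is continuous at every point outside $\cP$.
It is continuous at $p_0\in\cP$ if and only if $p_0\notin\cP_5$ and
$\lambda_{n-1}(p_0)=\lambda_n(p_0)$ is a double eigenvalue. In particular, $\lambda_0$ and
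$\lambda_{N-1}$ are discontinuous at every point of $\cP$.
\end{itemize}}

\head{Proof.} (i) is the formula $m=N-k$ of Lemma 2.3.

(ii) By (3.1), $\kappa$ has the constant value $\kappa(p_0)+\sigma$ on $\cS$. So $\lambda_n$
agrees on $\cS$ with the continuous function $\Lambda_{n-\kappa(p_0)-\sigma}$, whose value at
$p_0$ is $\lambda_{n-\sigma}(p_0)$.

(iii) Let $p_0\in\cX_{i,j}$, $\kappa_0:=\kappa(p_0)$ and $k_0:=k(p_0)$. We claim that $\lambda_n$
is continuous at $p_0$ if and only if
$$\lambda_{n-k_0}(p_0)=\lambda_n(p_0).\eqno(3.3)$$
The non-zero eigenvalues of $D(p_0)$ keep their signs near $p_0$. So
$\kappa_0\le\kappa\le\kappa_0+k_0$ there, and
$$\Lambda_{n-\kappa_0-k_0}(p)\le\lambda_n(p)\le\Lambda_{n-\kappa_0}(p).$$
By Theorem 3.1 the two bounds tend to the two sides of (3.3). Both bounds are attained
arbitrarily near $p_0$. Indeed, adding $\varepsilon$ to $a$ and $b$ replaces $D(p_0)$ by
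$D(p_0)+\varepsilon I$, so that $\kappa=\kappa_0+k_0$ for small $\varepsilon>0$ and
$\kappa=\kappa_0$ for small $\varepsilon<0$. This proves the claim.

If $k_0=0$, then (3.3) is trivial. In general its left side is not $+\infty$ and its right side
is not $-\infty$, so it requires an eigenvalue of multiplicity at least $k_0+1$. For $k_0=1$,
(3.3) is the stated condition. For $k_0=2$ it cannot hold, since the solutions of (1.1) form a
two-dimensional space. $\Box$

\medskip
The exception in (iii) does occur.

\head{Example 3.1.} Take $N=3$, $f_n=w_n=1$, $q_n=0$, and the BC
$$\left[\begin{array}{cc|cc}1&1&1&0\\0&1&2&1\end{array}\right],
\qquad\text{that is,}\qquad y_3=-y_1,\quad y_4=y_0.$$
This problem lies in $\cP_{1,4}$, so it has two eigenvalues. For $\lambda=2$, equation (1.1) is
$y_{n+1}=-y_{n-1}$, and all its solutions satisfy the BC. Hence $\lambda_0=\lambda_1=2$. Both
limits of $\lambda_1$ in (3.2) equal $2$, so $\lambda_1$ is continuous at this point of $\cP$.

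\medskip
The continuity criterion in [15, Theorem 2.1] also follows.

\head{Corollary 3.1.} {\it If all problems in a set $\cS\subset\cX$ have the same number of
eigenvalues, then the restriction of each $\lambda_n$ to $\cS$ is continuous.}

\head{Proof.} On $\cS\cap\cX_{i,j}$ the sum $n_+(D)+n_-(D)$ is constant by Lemma 2.3. Neither
term can drop under a small perturbation. So $\kappa$ is locally constant on this set, and
Theorem 3.1 applies. $\Box$

\sect{4. Dependence on the equation and on the BC separately}

The proof of the main theorem is complete. In this section we show that the same identity gives
the monotonicity and the separate dependence on the equation and on the BC, which were studied
in [15, Sections 3 and 4].

\head{Theorem 4.1.} {\it On $\cX_{i,j}$, each $\Lambda_n$ is non-decreasing in $a$, in $b$ and in
each $q_l$. It is independent of $f_N$, and non-increasing in each $1/f_l$ as long as $f_l$ keeps
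its sign. In each $w_l$, the function $\max\{\Lambda_n,0\}$ is non-increasing and
$\min\{\Lambda_n,0\}$ is non-decreasing. The same holds for $\lambda_n$ on any set where $\kappa$
is constant.}

\head{Proof.} We may assume $-d\le n\le N-1$. By the proof of Lemma 2.2, $f_N$ does not occur in
$M(t)$. The other parameters enter the quadratic form of $M(t)$ through the terms
$$a|s|^2,\qquad b|r|^2\ \text{ or }\ b|x_N|^2,\qquad -|s|^2/f_0\ \text{ or }\ f_0|x_1-s|^2,$$
$$f_l|x_{l+1}-x_l|^2\quad(1\le l\le N-1),\qquad(q_l-tw_l)|x_l|^2\quad(1\le l\le N).$$
By (2.4) and Weyl's theorem, the inequality $\Lambda_n>t$ persists when this form increases, and
$\Lambda_n<t$ persists when it decreases. Apply this for all real $t$; in the case of $w_l$,
apply it for $t>0$ and for $t<0$ separately. $\Box$

\head{Corollary 4.1.} {\it Theorem {\rm3.2} remains true when the equation is fixed and only the
BC varies.}

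\head{Proof.} Limits and continuity pass to subsets. The perturbation that detects
discontinuity in the proof of (iii) changes only the BC. $\Box$

\head{Corollary 4.2.} {\it Fix the BC. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] The number of eigenvalues is the same for all equations, and each $\lambda_n$
depends continuously on the equation.
\item[\rm(ii)] There is $\eta\ne0$ such that this number is constant on $\{1/f_0\ne\eta\}$ and
smaller by one on $\{1/f_0=\eta\}$. Each $\lambda_n$ is continuous on the first set. At a point
$p_0$ of the second, it tends to $\lambda_{n-1}(p_0)$ from $\{1/f_0<\eta\}$ and to
$\lambda_n(p_0)$ from $\{1/f_0\ge\eta\}$.
\end{itemize}}

\head{Proof.} Choose $\cO_{i,j}$ containing the BC. Only the entry $\delta$ of $D$ varies. It is
an injective function of $1/f_0$, decreasing on each half-line. If $j=3$, $b=0$ and $z\ne0$, then
$D$ is always invertible, and (i) holds by Corollary 3.1. Otherwise $D$ is congruent to
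$(\delta-c)$ or to $\operatorname{diag}(\delta-c,b)$, where $c=|z|^2/b$ if $j=3$ and $b\ne0$, and
$c=0$ in the remaining cases. If $\delta$ never equals $c$, then (i) holds again. If $\delta=c$
at $1/f_0=\eta$, then $k$ is larger by one there than elsewhere. Near $p_0$ we have
$\kappa=\kappa(p_0)+1$ for $1/f_0<\eta$, and $\kappa=\kappa(p_0)$ for $1/f_0\ge\eta$. Now (ii)
follows from Lemma 2.3, Corollary 3.1 and Theorem 3.1. $\Box$

\head{Remark 2.1} (to Lemma 2.3). The analytic multiplicity of an eigenvalue is its order as a
zero of the characteristic polynomial $\Gamma(\lambda)$, the determinant obtained by inserting a
fundamental system of (1.1) with fixed initial values into (1.2). It is known to equal the
multiplicity used here [16], and this can be seen from our computation. Consider the determinant
of (1.1)--(1.2) as a system in $y_0,\dots,y_{N+1}$. Eliminating $y_2,\dots,y_{N+1}$ with the
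pivots $-f_1,\dots,-f_N$ shows that it is a non-zero constant times $\Gamma(\lambda)$. It is also
a non-zero constant times $\det(H-\lambda I)$, because all transformations in Lemmas 2.2 and 2.3
have determinants independent of $\lambda$. Since $H$ is Hermitian, the two multiplicities agree.

\sect{References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item G. Berkolaiko, Y. Canzani, G. Cox, J. L. Marzuola, A local test for global extrema in the
dispersion relation of a periodic graph, arXiv:2004.12931.
\item G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, The Duistermaat index and eigenvalue
interlacing for self-adjoint extensions of a symmetric operator, arXiv:2311.06701.
\item W. N. Everitt, M. M\"oller, A. Zettl, Discontinuous dependence of the $n$-th
Sturm-Liouville eigenvalue, Int. Ser. Numer. Math. 123 (1997) 145--150.
\item S.-P. Han, O. Fujiwara, An inertia theorem for symmetric matrices and its application to
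nonlinear programming, Linear Algebra Appl. 72 (1985) 47--58.
\item E. V. Haynsworth, Determination of the inertia of a partitioned Hermitian matrix, Linear
Algebra Appl. 1 (1968) 73--81.
\item R. A. Horn, C. R. Johnson, Matrix Analysis, 2nd ed., Cambridge University Press, 2013.
\item X. Hu, L. Liu, L. Wu, H. Zhu, Singularity of the $n$-th eigenvalue of high dimensional
Sturm-Liouville problems, J. Differ. Equ. 266 (2019) 4106--4136.
\item X. Hu, L. Liu, L. Wu, H. Zhu, On the $j$-th eigenvalue of Sturm-Liouville problem and the
Maslov index, arXiv:1903.07943.
\item H. Th. Jongen, T. M\"obert, J. R\"uckmann, K. Tammer, On inertia and Schur complement in
optimization, Linear Algebra Appl. 95 (1987) 97--109.
\item Q. Kong, H. Wu, A. Zettl, Dependence of the $n$-th Sturm-Liouville eigenvalue on the
problem, J. Differ. Equ. 156 (1999) 328--354.
\item J. H. Maddocks, Restricted quadratic forms, inertia theorems, and the Schur complement,
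Linear Algebra Appl. 108 (1988) 1--36.
\item Y. Nakatsukasa, V. Noferini, Inertia laws and localization of real eigenvalues for
generalized indefinite eigenvalue problems, arXiv:1711.00495.
\item G. Ren, H. Zhu, Discrete Sturm-Liouville problems: singularity of the $n$-th eigenvalue
with application to Atkinson type, arXiv:1901.09375. Published online in 2022 as: Jump phenomena
of the $n$-th eigenvalue of discrete Sturm-Liouville problems with application to the continuous
case.
\item Y. Shi, S. Chen, Spectral theory of second-order vector difference equations, J. Math.
Anal. Appl. 239 (1999) 195--212.
\item H. Zhu, Y. Shi, Continuous dependence of the $n$-th eigenvalue on self-adjoint discrete
Sturm-Liouville problem, arXiv:1505.07536.
\item H. Zhu, S. Sun, Y. Shi, H. Wu, Dependence of discrete Sturm-Liouville eigenvalues on
problems, arXiv:1505.07531.
\end{enumerate}

\end{document}
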